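\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
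\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Weak $\bQ$-Fano threefolds of volume greater than 48]{On weak $\bQ$-Fano threefolds of anticanonical volume greater than 48}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the weak $\bQ$-Fano threefolds of Picard rank two with $-K_X^3>48$. There are exactly fourteen, and all are toric, which is no longer true in volume $48$. In arbitrary Picard rank, we prove that every weak $\bQ$-Fano threefold with $-K_X^3>48$ has a birational contraction onto one of fifteen explicit canonical Fano threefolds, none of which can be omitted.
\end{abstract}
\maketitle

\section{Introduction}
All varieties are defined over $\bC$. This article studies the singular Fano threefolds of largest anticanonical volume.

\begin{definition}
A canonical Fano threefold is a projective threefold with canonical singularities and ample $-K$. A weak $\bQ$-Fano threefold is a $\bQ$-factorial terminal projective threefold with nef and big $-K$. A birational contraction is a birational map whose inverse contracts no divisor.
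\end{definition}

The two classes of threefolds correspond to each other under $\bQ$-factorial terminalization and passage to the anticanonical model, and the volume is preserved.

For a weak $\bQ$-Fano threefold $X$ with $\rho(X)=2$, Lai \cite{L} bounds $-K_X^3$ using the two-ray games of $X$. His bound is $54$ when both games end with Mori fibre spaces. When $X$ has a $K$-trivial divisorial contraction his bound is $72$, apart from one configuration where it is $81$. In that configuration the divisor is contracted to a point and the other game ends with a del Pezzo fibration. The following improvements have been obtained since.

\begin{theorem}\label{known}
Let $X$ be a weak $\bQ$-Fano threefold.
\begin{enumerate}
\item[(i)] If $\rho(X)\leq2$, then $-K_X^3\leq64$ or $X\cong\bP_{\bP^2}(\cO\oplus\cO(3))$ \textup{(Lai--Lee \cite{LL})}.
\item[(ii)] In any Picard rank $-K_X^3\leq72$, with equality exactly when the anticanonical model is $\bP(1,1,1,3)$ or $\bP(1,1,4,6)$ \textup{(Jiang--Zhang--Zou \cite{JZZ})}.
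\end{enumerate}
\end{theorem}

Part (ii) answers the Main Question of \cite{L}. It builds on work of Prokhorov \cite{Pr1,Pr2} and Jiang--Liu--Liu \cite{JLL}. Its proof also shows that $X$ has a birational contraction to a canonical Fano threefold of Picard rank one if $-K_X^3>64$. Karzhemanov \cite{Kar} classified the Gorenstein case above $64$. Li \cite{Li} found the optimal bound $200/3$ for non-Gorenstein $\bQ$-factorial canonical Fano threefolds of Picard rank one.

We treat the whole range $-K_X^3>48$. Let $Q$ and $Q_0$ be the smooth and the one-nodal quadric in $\bP^4$. For $i=1,2$, let $U_i$ be the anticanonical model of $\bP_{\bP^1\times\bP^1}(\cO\oplus\cO(2,i))$. Finally, put
$$Y_6=\{t_0w=t_1^2y+x^2\}\subset\bP(1,1,3,4,5)_{t_0,t_1,x,y,w}.$$

\begin{main}
Let $X$ be a weak $\bQ$-Fano threefold with $-K_X^3>48$.

\smallskip\noindent
$(\mathbf A)$ There is a birational contraction $X\dra Y$, where $Y$ is one of the following fifteen canonical Fano threefolds. None of them can be omitted.
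\begin{center}\upshape\small
\begin{tabular}{c|l||c|l}
$-K_Y^3$&$Y$&$-K_Y^3$&$Y$\\ \hline
$72$&$\bP(1,1,1,3)$, $\bP(1,1,4,6)$&$343/6$&$\bP(1,1,2,3)$\\
$200/3$&$\bP(1,1,3,5)$&$56$&$U_1$\\
$64$&$\bP^3$, $\bP(1,1,2,4)$, $U_2$&$54$&$Q$, $Q_0$, $\bP(1,1,2,2)$\\
$125/2$&$\bP(1,1,1,2)$&$54$&$\bP^1\times\bP^2$\\
$243/4$&$\bP(1,1,3,4)$&$256/5$&$Y_6$
\end{tabular}
\end{center}

\smallskip\noindent
$(\mathbf B)$ If $\rho(X)=2$, then $X$ is one of the following fourteen toric threefolds, and all of them occur.
\begin{center}\upshape\small
\begin{tabular}{r|c|l}
No.&$-K_X^3$&$X$\\ \hline
1&$72$&$\bP_{\bP^2}(\cO\oplus\cO(3))$\\
2&$62$&$\bP_{\bP^2}(\cO\oplus\cO(2))$\\
3&$243/4$&blow-up of the point $\frac13(1,1,1)$ of $\bP(1,1,3,4)$\\
4&$57$&Kawamata blow-up of the point $\frac13(1,1,2)$ of $\bP(1,1,2,3)$\\
5&$170/3$&blow-up of the point $\frac12(1,1,1)$ of $\bP(1,1,2,3)$\\
6&$56$&blow-up of a point of $\bP^3$\\
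7&$109/2$&blow-up of $(1{:}0{:}0{:}0)\in\bP(1,1,1,2)$\\
8&$54$&blow-up of a line in $\bP^3$\\
9&$54$&$\bP^1\times\bP^2$\\
10&$54$&$\bP_{\bP^1}(\cO\oplus\cO(1)\oplus\cO(1))$\\
11&$54$&$\bP_{\bP^1}(\cO\oplus\cO\oplus\cO(2))$\\
12&$101/2$&$(1,1,2)$-weighted blow-up of $(1{:}0{:}0{:}0)\in\bP^3$\\
13&$295/6$&blow-up of $(1{:}0{:}0{:}0)\in\bP(1,1,2,3)$\\
14&$49$&$(1,1,2)$-weighted blow-up of $(1{:}0{:}0{:}0)\in\bP(1,1,1,2)$
\end{tabular}
\end{center}
In Nos.~12 and 14 the weights refer to the last three coordinates, in order.
\end{main}

\begin{remark}
Part $(\mathbf B)$ sharpens each case of \cite{L}. If both games end with Mori fibre spaces, then $-K_X^3\leq48$ except for Nos.~9 and 10. If there is a $K$-trivial divisorial contraction, then $-K_X^3\leq48$ except for Nos.~1, 3 and 11. In particular, the optimal bound in Lai's exceptional configuration is $243/4$.
\end{remark}

\begin{remark}
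Both parts fail in volume $48$: the flag variety $\bP(T_{\bP^2})$ is not toric and has no nontrivial birational contraction. For $\rho(X)\geq3$ we do not enumerate the individual threefolds lying over the fifteen models.
\end{remark}

Our strategy is to contract divisors for as long as the volume increases, and then to classify the \emph{maximal} canonical Fano threefolds at which this stops. The contraction of fixed divisors follows \cite{JZZ}, and the estimates for a pair of Mori fibre spaces refine those of \cite{L,JZZ}. Rank two bundles and Sarkisov links were applied to the volume problem in \cite{Pr1,Pr2}. The idea of bounding the volume by thresholds on a del Pezzo fibre is due to Jiang \cite{J}. To pass from bounds to a classification, we combine these tools with a local study of the base curves of a pencil.

Section \ref{aux} contains preliminary lemmas. Section \ref{pre} introduces maximal threefolds and divides them into three cases, which are settled in Sections \ref{I}, \ref{II} and \ref{III}. Section \ref{opt} completes the proof of $(\mathbf A)$ and deduces $(\mathbf B)$.

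\section{Auxiliary results}\label{aux}
We follow the conventions of \cite{KM} and write $A_X(E)$ for the log discrepancy. A weak $\bQ$-Fano threefold and its $\bQ$-factorial birational contractions are of Fano type, hence Mori dream spaces \cite{BCHM,HK}. On them we may run the minimal model program (MMP) for any divisor.

\begin{lemma}\label{neg}
Let $X$ be a weak $\bQ$-Fano threefold and $X\dra Y$ a birational contraction to a normal projective variety with $K_Y$ $\bQ$-Cartier. On a common resolution, $p^*K_X-q^*K_Y$ is effective and exceptional over $Y$. Consequently $Y$ is canonical, $H^0(-mK_X)\subseteq H^0(-mK_Y)$, and every divisor with $A_Y=1$ is a divisor on $X$. If the map is small, then $Y$ is terminal.
\end{lemma}
\begin{proof}
The first assertion is the negativity lemma, since $-K_X$ is nef. It gives $A_X\leq A_Y$, and the rest follows.
\end{proof}

\begin{lemma}\label{tors}
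If $X$ is a canonical Fano threefold with $-K_X^3>36$, then $\Cl(X)$ is torsion free.
\end{lemma}
\begin{proof}
A nonzero torsion class defines a quasi-\'etale cover which is canonical Fano of volume greater than $72$. This contradicts Theorem \ref{known}.
\end{proof}

Now let $X$ be a $\bQ$-factorial canonical projective threefold with a pencil whose general member $F$ is a prime divisor. Let $p:W\to X$ resolve $X$ and the pencil, and let $T\subset W$ be the proper transform of $F$. A \emph{base curve} is a component $B$ of $E\cap T$, for a $p$-exceptional prime divisor $E$, such that $p(B)$ is a curve. Its \emph{type} is
$$(A,e)=(A_X(E),\ \mult_Ep^*F).$$

\begin{lemma}\label{pencil}
Every base curve has $A\leq2e$. If $A>\frac43e$, then its type is
$$(2,1),\quad(3,2),\quad(1,\tfrac12)\quad\text{or}\quad(1,\tfrac23).$$
In that case $B=E\cap T$, and $F$ is smooth at a general point of $p(B)$. At such a point $X$ is smooth for the first two types, and has transversal type $A_1$ and $A_2$, respectively, for the last two.
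\end{lemma}
\begin{proof}
A general hyperplane section has a Du Val germ $\bC^2/\Gamma$ at a point of $p(B)$. On it $E$ cuts out a divisor with the same invariants $(A,e)$, along which the pencil is nonconstant. Lift this divisor to $\bC^2$; the ratio $A/e$ does not change. The lifted pencil is spanned by coprime semi-invariants $f,g$ with the same character.

Let $o_1,\dots,o_k$ be the points blown up to extract the lifted divisor, and let $n_j$ be its order on the maximal ideal of $o_j$. Each $o_j$ is a base point of the pencil, of some multiplicity $b_j\geq1$. Hence
$$\frac Ae=\frac{1+\sum n_j}{\sum n_jb_j}\leq2.$$
If $A/e>4/3$, then $k\leq2$ and all $n_j$ and $b_j$ equal $1$. Thus $(f,g)=(x,y^k)$ in suitable coordinates, and the divisor has weights $(k,1)$. It is the only exceptional divisor along which the pencil is nonconstant, and it maps to $\bP^1$ with degree one. So $E\to p(B)\times\bP^1$ is birational, and $E\cap T$ is irreducible.

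The group $\Gamma\subset{\rm SL}_2$ acts by scalars on $(f,g)/\fm(f,g)$. It is therefore diagonalizable, with $x$ and $y^k$ of the same character, so $|\Gamma|$ is $1$ or $k+1$. This gives the four types. The general member of the pencil is a finite quotient of a smooth curve germ, so it is smooth.
\end{proof}

\begin{remark}\label{res}
Divisorial sheaves on $X$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}. Hence $F$ is normal if all base curves have $A>\frac43e$. In that case $\cO_X(N)/\cO_X(N-F)$ is reflexive of rank one on $F$ for every Weil divisor $N$, so it can be computed in codimension one on $F$.
\end{remark}

\section{Running the minimal model program}\label{pre}
\subsection{Construction}
Let $\tX$ denote a $\bQ$-factorial terminalization of a canonical Fano threefold $X$. For two canonical Fano threefolds with the same function field, write $X\preceq Y$ if $\tX\dra Y$ is a birational contraction. By Lemma \ref{neg} this is a partial order. A Mori dream space has only finitely many birational contractions, so every $X$ lies below a \emph{maximal} element.

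To prove the first assertion of $(\mathbf A)$, we may thus assume until the end of Section \ref{III} that
\begin{center}
$X$ is a maximal canonical Fano threefold and $V:=-K_X^3>48$.
\end{center}
A \emph{model} is the target $Y$ of a birational contraction of $\tX$, with $Y$ projective and $\bQ$-factorial. Then $-K_Y$ is big and movable, and by maximality the anticanonical model of $Y$ is $X$. In particular:
\begin{equation}\label{max}
\text{every prime divisor of $X$ is a divisor on every model.}
\end{equation}
A prime divisor of Iitaka dimension zero on a model is contracted by its own MMP, so it is exceptional over $X$. Hence the effective and movable cones of a small $\bQ$-factorialization $\hX$ coincide. Each facet of this cone gives a Mori fibre space on a small modification of $\hX$.

Running the $K$-MMP on $\tX$, we are in one of the following cases.
\begin{enumerate}
\item[$(\mathbf I)$] Some model has a fibration over a surface.
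\item[$(\mathbf{II})$] Case $(\mathbf I)$ does not hold, and some terminal model is a Mori fibre space over $\bP^1$.
\item[$(\mathbf{III})$] $X$ is terminal and $\bQ$-factorial with $\rho(X)=1$.
\end{enumerate}

\subsection{Notation}
Let $L$ be the pull-back of $-K_X$ to a common resolution $W$ of the models under discussion. For a divisor $D$ on a model, $L^2\cdot D$ is computed on $W$. By \eqref{max} it depends only on the push-forward of $D$ to $X$. The next lemma is the computation of \cite[Proposition 2.3 and Lemma 4.2]{L}.

\begin{lemma}\label{int}
Let $f:Y\to Z$ be a Mori fibre space on a model.
\begin{enumerate}
\item[(a)] If $Z=\bP^1$ and $F$ is a general fibre, then $L^2\cdot F\leq K_F^2\leq9$.
\item[(b)] Let $\dim Z=2$, and let $\Delta$ be the reduced discriminant curve. Then $L^2\cdot f^*H\leq(-4K_Z-\Delta)\cdot H$ for $H$ ample. If $-K_Z$ is ample, then
$$2VK_Z^2\leq(4K_Z^2+K_Z\cdot\Delta)^2\leq(4K_Z^2)^2.$$
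\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a general fibre in (a), and the preimage of a general very ample curve $H$ in (b). On the preimage of $S$ in $W$, the divisor $L$ differs from the pull-back of $-K_Y$ by an exceptional divisor. So $L^2\cdot S\leq K_Y^2\cdot S$, which proves (a).

In (b) the surface $S$ has Du Val singularities, and on its minimal resolution one sees that $K_{S/H}^2\leq-\Delta\cdot H$. Now use $K_Y^2\cdot S=K_{S/H}^2-4K_Z\cdot H$. The last assertion follows from the Hodge inequality
$$(L^2\cdot f^*H)^2\geq L^3\,(L\cdot(f^*H)^2)=2VH^2.\qedhere$$
\end{proof}

\section{Proof of Main Theorem: Case $(\mathbf I)$}\label{I}
We use two results on conic bundles. The base of a terminal threefold Mori fibre space over a surface has Du Val singularities \cite{MP}. If the total space is only canonical, the base has log discrepancies at least $1/2$ \cite{HJL}.

\begin{lemma}\label{base}
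Some model is a Mori fibre space $f:Y\to Z$, where $Z$ is $\bP^1\times\bP^1$, $\bP(1,2,5)$, or $\bP(1,1,n)$ with $1\leq n\leq4$. Moreover $Y=\bP(\cE)$, the relative $\operatorname{Proj}$ of the reflexive symmetric powers of a rank two reflexive sheaf $\cE$.
\end{lemma}
\begin{proof}
Terminalize the given model and run the $K$-MMP over the surface. This gives a terminal Mori fibre space $Y_1\to Z_1$, where $Z_1$ is Du Val and of Fano type. The $K_{Z_1}$-MMP ends with a Du Val surface $Z'$, which has Picard rank one or is a Mori fibre space over $\bP^1$. If $Z'$ contains a negative curve $\sigma$, contract it to obtain $Z$. Otherwise let $Z=Z'$. In all cases $-K_Z$ is ample and $Z$ has no negative curves.

Let $G$ be the pull-back to $Y_1$ of the reduced exceptional divisor of $Z_1\to Z$. The direct image of $\cO(mG)$ is $\cO_Z$ for $m\geq0$, so the $G$-MMP over $Z$ contracts exactly the components of $G$. It ends with a Mori fibre space $f:Y\to Z$, which agrees with $Y_1$ outside finitely many points of $Z$.

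Lemma \ref{int} gives $K_Z^2>6$. If $Z$ is Du Val, it is a del Pezzo surface of degree at least $7$ without negative curves. So it is $\bP^2$, $\bP(1,1,2)$ or $\bP^1\times\bP^1$.

Otherwise $K_Z$ pulls back to $K_{Z'}+c\sigma$ with $0<c\leq1/2$. Let $-n$ be the self-intersection of $\sigma$ on the minimal resolution. Then
$$c=\frac{n-2}{-\sigma^2}\geq\frac{n-2}{n},\qquad K_Z^2=K_{Z'}^2+c(n-2).$$
Thus $n\leq4$ and $K_{Z'}^2\geq6$. Either $Z'$ is $\bF_3$ or $\bF_4$, or it has exactly one singular fibre, which resolves to a chain with self-intersections $-2,-1,-2$. In the latter case $Z'$ is toric and $-\sigma^2=n-\frac12$. This forces $n=3$ and $Z=\bP(1,2,5)$.

Suppose that $f$ has no rational section. On a resolution $\widetilde Z$, the ramification curve $\widetilde\Delta$ of the Brauer class of the generic fibre may be assumed to have simple normal crossings. It is nonempty and is not a forest of rational curves \cite{AM}. Hence $|K_{\widetilde Z}+\widetilde\Delta|\neq\emptyset$, and so $|K_Z+\Delta|\neq\emptyset$. Lemma \ref{int} then gives $V\leq\frac92K_Z^2<48$, a contradiction.

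So there is a rational section $H$. Over the generic point of each curve in $Z$, the total space is smooth and the fibre is irreducible. As the fibre meets $H$, it is a smooth conic. Thus $f$ is a $\bP^1$-bundle off a finite set, and we take $\cE=f_*\cO_Y(H)$.
\end{proof}

Stability of $\cE$ will refer to $-K_Z$. If $\cE$ is unstable, then after a twist there is an exact sequence
\begin{equation}\label{ext}
0\to\cO_Z(M)\to\cE\to I\to0,\qquad -K_Z\cdot M>0,
\end{equation}
with $I$ an ideal of finite colength. It defines a section $E\subset Y$ of Iitaka dimension zero, and
$$-K_Y\sim2E+f^*(M-K_Z).$$
Since $-K_Y$ is movable, restriction to $E$ shows that
\begin{equation}\label{mov}
H^0\big(I^{2m}\cdot\cO_Z(-m(K_Z+M))\big)\neq0\quad\text{for some }m>0.
\end{equation}
On a weighted projective plane we read \eqref{ext} and \eqref{mov} on the smooth orbifold charts, where $\cE$ is locally free.

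\begin{proposition}\label{quadricbase}
If $Z=\bP^1\times\bP^1$, then $X$ is $U_1$ or $U_2$.
\end{proposition}
\begin{proof}
The direct image of $\cO_Y(-mK_Y)$ is
$$\cE_m=\Sym^{2m}\cE\otimes(\det\cE)^{-m}\otimes\cO(-mK_Z).$$
Suppose that $\cE$ is semistable. By the Mehta--Ramanathan theorem it remains so on a fixed smooth curve $C\in|-nK_Z|$, and then $\cE_m|_C$ is semistable too. Hence
$$h^0(\cE_m)\leq(2m+1)\sum_{j\geq0}\max\{0,\,8n(m-jn)+1\}=8m^3+O(m^2).$$
This gives $V\leq48$. So we have \eqref{ext}, with $M=(\alpha,\beta)$ and $\alpha+\beta>0$. By \eqref{mov}, $\alpha,\beta\leq2$.

The induced filtration of $\cE_m$ has quotients contained in $I^{m-j}\cdot\cO(-mK_Z+jM)$ for $|j|\leq m$. Therefore
$$V\leq3\int_{-1}^1(-K_Z+zM)^2\,dz=48+4\alpha\beta.$$
Up to order, $M$ is $(1,1)$, $(2,1)$ or $(2,2)$. If $I\neq\cO_Z$, then \eqref{mov} leaves only $(1,1)$. In that case the vanishing at a zero of $I$ improves the bound to
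$$V\leq52-3\int_{-1}^1\min\{1-z,\,2+z\}^2\,dz<48.$$
Thus $I=\cO_Z$, and \eqref{ext} splits because $H^1(\cO(M))=0$. For $M=(1,1)$, the threefold $Y$ is Fano and contracts to $Q_0$, contrary to maximality. The other two values give $U_1$ and $U_2$.
\end{proof}

From now on $\rho(Z)=1$, so $\Cl(X)$ has rank one or two.

\begin{proposition}
If $\rho(Z)=1$ and $\Cl(X)$ has rank two, then $X=\bP^1\times\bP^2$.
\end{proposition}
\begin{proof}
Here $Y$ is a small modification of $\hX$. Let $f':Y'\to Z'$ be the other Mori fibre space. Write $-K_Y\equiv f^*P+f'^*P'$, with $P$ and $P'$ ample.

Suppose that $Z'$ is a surface. A general fibre of $f'$ avoids any given subset of codimension two. So its image $\Gamma\subset Z$ lies in the smooth locus, and $P\cdot\Gamma\leq2$. By adjunction $-K_Z\cdot\Gamma\leq\Gamma^2+2\leq3\Gamma^2$, so $3\Gamma+K_Z$ is nef. Then
$$L^2\cdot f^*P\leq-4K_Z\cdot P\leq12\,\Gamma\cdot P\leq24.$$
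By symmetry $V\leq48$, a contradiction.

Hence $Z'=\bP^1$ and $f'^*P'\equiv\tau F$, where $F$ is a fibre of $f'$ and $2/\tau$ is the degree of $F$ over $Z$. Lemma \ref{int} gives
$$48<V\leq9\tau-4K_Z\cdot P.$$
The sheaf $\cE$ is semistable, since $Y$ has no prime divisor of Iitaka dimension zero. Its symmetric powers are semistable too, so $-K_{Y/Z}-\varepsilon f^*P$ is not $\bQ$-effective for $\varepsilon>0$. Thus $-K_Z-P$ is nef, and $V\leq9\tau+36$. It follows that $\tau=2$.

We may now take $\cE=f_*\cO_Y(F)$. The pencil $|F|$ gives an injection $\cO_Z^{\oplus2}\to\cE$, which degenerates along an effective divisor $\Theta\equiv-K_Z-P$. If $\Theta\neq0$, then $-4K_Z\cdot P\leq30$ for each surface of Lemma \ref{base}, and $V\leq48$. So $Y=\bP^1\times Z$. Since $Y$ is canonical and $6K_Z^2>48$, we get $Z=\bP^2$.
\end{proof}

\begin{proposition}\label{conic}
If $\rho(Z)=1$ and $\Cl(X)$ has rank one, then $X$ is $Y_6$, or $\bP(1,1,n,n+2)$ with $1\leq n\leq4$.
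\end{proposition}
\begin{proof}
Let $E$ be the unique divisor contracted by $Y\dra X$. Write $-K_Y\equiv bE+f^*P$, with $b>0$. Then
$$V=L^2\cdot f^*P\leq-4K_Z\cdot P.$$
If $\cE$ were semistable, then $-K_Z-P$ would be nef as above, and $V\leq36$. So we have \eqref{ext}, and $E$ is the section it defines. Put $\cO(M)=\cO(k)$ and $\cO(-K_Z)=\cO(\kappa)$. Then
\begin{equation}\label{vk}
48<V\leq4K_Z^2\,(1+k/\kappa).
\end{equation}

Assume first that $I=\cO_Z$. Then \eqref{ext} splits, and contracting $E$ gives the weighted projective cone over $Z$ with last weight $k$. By maximality this cone is $X$, and $1=A_X(E)=\kappa/k$. We obtain $\bP(1,1,n,n+2)$ or $\bP(1,2,5,8)$. The latter is not maximal. Indeed, if $u_0,\dots,u_3$ generate its rays, then $(u_0+u_2)/2$ is crepant, and replacing $u_0$ by this vector gives $\bP(1,1,2,4)$.

Now assume that $I\neq\cO_Z$. A form of weighted degree $N$ vanishes to order at most $N$ at any point, so \eqref{mov} gives $k\leq\kappa-2$. By \eqref{vk}, $Z=\bP(1,1,n)_{t_0,t_1,x}$ with
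$$(n,k)=(3,3),\ (4,3)\ \text{or}\ (4,4).$$

We determine $I$. On the chart at the vertex, let $g_1,g_2$ be the components of $\cO(k)\to\cE$ in an eigenbasis. Their weights $\alpha,\beta$ satisfy $\alpha+\beta\equiv-k\pmod n$. Over the vertex, $Y$ has points of types $\frac1n(1,1,\pm(\alpha-\beta))$, and these are canonical. So $\alpha-\beta\not\equiv0$ if $n=3$, and $\alpha-\beta\equiv2$ if $n=4$. It follows that $k=n$, and we may take $(\alpha,\beta)=(1,n-1)$. In particular both $g_i$ vanish at the vertex, and $g_2$ has no linear term.

The section in \eqref{mov} has degree $2m$ and order $2m$ at the vertex. It is therefore the $2m$-th power of the linear part of $g_1$, up to a scalar, and we may assume it is $t_0^{2m}$. At any zero of $I$, the relation $t_0^{2m}\in I^{2m}$ shows that $I$ has order one. So $I$ is integrally closed and contains $t_0$. Hence $I=(t_0,\varphi(t_1,x))$, where $c=\deg\varphi\equiv-1\pmod n$.

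Since $H^1(\cO_Z(j))=0$ for all $j$, the generators $t_0,\varphi$ lift to sections $y,w$ of twists of $\cE$. They satisfy $t_0w-\varphi y=h(t_0,t_1,x)$, where $h$ does not vanish at any zero of $I$ because $\cE$ is locally free. Thus $Y\setminus E$ is the complement of the line $t_0=t_1=x=0$ in the normal hypersurface
$$X'=\{t_0w-\varphi y=h\}\subset\bP(1,1,n,n+1,n+c).$$
As $-K_{X'}=\cO(2n+2)$ is ample, Lemma \ref{neg} and maximality give $X=X'$.

If $n=4$, the $w$-vertex has type $\frac1r(1,4,5)$ with $r=c+4\equiv3\pmod4$ and $r\geq7$. The $\frac{r+1}4$-th power of the generator has age $\frac{r+5}{2r}<1$, so this point is not canonical. Hence $n=3$ and
$$V=\frac{128}3\cdot\frac{c+4}{c+3}>48,$$
which forces $c=2$. We may take $\varphi=t_1^2$. Completing the square in $x$ and absorbing the remaining terms of $h$ into $w$ and $y$, we obtain $Y_6$.
\end{proof}

\section{Proof of Main Theorem: Case $(\mathbf{II})$}\label{II}
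Let $Y\to\bP^1$ be a Mori fibre space on a model, and suppose that its general fibre $S$ is smooth. Let $\sigma:T\to S$ be the morphism from the corresponding fibre of $W\to\bP^1$. By Lemma \ref{neg},
$$L_T:=L|_T=-\sigma^*K_S-G,\qquad G\geq0\ \text{exceptional}.$$
Let $B$ be a component of $E\cap T$, for a prime divisor $E\subset W$, such that $\sigma(B)=P$ is a point. Put
$$n=\ord_B(\fm_P),\quad v=\ord_B/n,\quad\gamma=v(G),\quad a=A_X(E)/n.$$
Let $m_P$ be the coefficient of $G$ along the blow-up of $P$.

We use the \emph{skewness} $s\geq1$ of $v$ \cite[Chapters 3 and 6]{FJ}. If $n=n_1,n_2,\dots$ is the multiplicity sequence of $\ord_B$, then $s=\sum n_j^2/n^2$ and $A_S(v)=(1+\sum n_j)/n$. For effective divisors $C,C'$ without common components, one has
$$A_S(v)\geq1+s,\qquad v(C)\leq s\mult_PC,\qquad(C\cdot C')_P\geq v(C)v(C')/s.$$

\begin{lemma}\label{val}
Put $u=\gamma^2/s$. Then:
\begin{enumerate}
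\item[(a)] $m_P\leq1$, $\gamma\leq m_Ps$, and $a=A_S(v)-\gamma\geq1+s-\gamma\geq1$;
\item[(b)] $L_T^2\leq K_S^2-u$, and $\gamma\,v(C)\leq s\,(-K_S\cdot C)$ for every effective $C$;
\item[(c)] $a\geq s/\gamma$ if $\gamma\geq1$, and in all cases $\gamma/a\leq\max\{1,u\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A general effective $\bQ$-divisor equivalent to the semiample divisor $L_T$ has image $C_L\equiv-K_S$, with $v(C_L)=\gamma$ and $\mult_PC_L=m_P$. The divisor $K_{T/S}-G$ is the restriction of the discrepancy divisor of $X$, so it is effective. This gives (a). For (b), intersect $C_L$ with a second such divisor and with $C$. For (c), use $\gamma(1+s-\gamma)-s=(\gamma-1)(s-\gamma)$.
\end{proof}

\begin{lemma}\label{noconic}
For any model fibred over $\bP^1$, the minimal resolution of the generic fibre has no conic bundle structure over $\bC(\bP^1)$. If $S=\bP^2$ and $P$ comes from a rational point of the generic fibre, then $m_P<1$, and hence $a>1$.
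\end{lemma}
\begin{proof}
Choose a small modification of $\tX$ with a morphism to the model. It is terminal by Lemma \ref{neg}, so its generic fibre dominates the minimal resolution. If $m_P=1$, the blow-up of $P$ has $A_X=1$, so this generic fibre also dominates that blow-up. If either assertion failed, it would therefore carry a conic bundle. The MMP over $\bP^1$ for a divisor extending the class of the conics would then put us in Case $(\mathbf I)$.
\end{proof}

\begin{proposition}
If $\Cl(X)$ has rank at least two, then $X=Q_0$.
\end{proposition}
\begin{proof}
Every facet of the effective cone of $\hX$ gives a fibration over $\bP^1$. So $\rho(\hX)=2$, and there are two Mori fibre spaces $X_i\to\bP^1$. Their general fibres $F_i$ are Du Val del Pezzo surfaces of degrees $d_i$. Write $-K\equiv a_1F_1+a_2F_2$.

On $F_1$ the divisor $F_2|_{F_1}$ moves in a pencil. If $k_1$ is its anticanonical degree, then $a_2=d_1/k_1$. By the Hodge index theorem and adjunction, $k_1=1$ forces $d_1=1$. In the same way, $k_1=2$ and $d_1\geq5$ would give a conic bundle, contrary to Lemma \ref{noconic}. The same holds with the indices exchanged, so $a_i\leq3$. Now
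$$48<V\leq a_1d_1+a_2d_2=d_1d_2\,(1/k_1+1/k_2)$$
forces $d_1=d_2=9$ and $k_1=k_2=3$. Thus $-K\equiv3H$ with $H=F_1+F_2$, and $|F_2|$ cuts out on $F_1=\bP^2$ the lines through a rational point $P$.

Let $B$ be a base curve, of type $(A,e)$, of the pencil $|F_1|$ on $\hX$. It is exceptional over $\bP^2$. The effective divisor $3(p^*F_1-T+p^*F_2)|_T\equiv L_T$ has coefficient at least $3e$ along $B$. Its image in $\bP^2$ is three times a general line through $P$. So $B$ lies over $P$ and $3e\leq n(3-\gamma)$. Since $a>1$ and $a\geq2-\gamma$,
$$\frac Ae\geq\frac{3a}{3-\gamma}>\frac32.$$
By Lemma \ref{pencil}, $(A,e)=(2,1)$. Hence $n=1$, $\gamma=0$, and $B$ is the exceptional curve of the blow-up of $P$.

It follows that $G$ contains no base curve. So $-G^2=L_T\cdot G=0$, and $G=0$. Thus the stable base locus of $-K_{X_1}$ has no horizontal curve, and $-K_{X_1}$ is nef. By symmetry $-K_{X_2}$ is nef, $V=54$ and $H^3=2$.

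Take $\hX=X_2$. By Remark \ref{res}, a general $F_1\subset X_2$ is normal, so it is $\bP^2$ or its blow-up at $P$, and $\cO(H)$ restricts to the pull-back of $\cO_{\bP^2}(1)$. Kawamata--Viehweg vanishing gives $H^1(X_2,\cO(F_2))=0$, so the three sections of this sheaf lift. Thus $h^0(H)=5$, and four of the sections are products of sections of $F_1$ and $F_2$. Hence $|H|$ maps $X$ birationally onto $Q_0$, which has degree $2=H^3$.

Subtracting a nonzero effective divisor from a nef and big divisor lowers the volume \cite{FKL}. So $H$ and $\cO_{Q_0}(1)$ have the same pull-back to a common resolution, and $X\cong Q_0$.
\end{proof}

For the rest of this section $\Cl(X)$ has rank one and $Y\to\bP^1$ is a terminal Mori fibre space. The map $Y\dra X$ contracts exactly one divisor $E_0$. Let $F\subset X$ be the image of $S$, and write $-K_X\equiv\tau F$. With $p:W\to X$, put
$$D=\tau(p^*F-T)|_T\equiv L_T.$$
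Then $D_S:=\sigma_*D\equiv-K_S$ is a multiple of the reduced curve $E_0|_S$, and $D=\sigma^*D_S-G$. Since $D$ is big, a base curve $B$ exists. If its type is $(A,e)$, its coefficient in $D$ is $\tau e$. Put $r=\tau e/A$. Then
\begin{equation}\label{key}
V=\tau L_T^2=\frac Ae\,rL_T^2\leq2rL_T^2.
\end{equation}
If $B$ is $\sigma$-exceptional and $\theta=v(D_S)$, then $r=(\theta-\gamma)/a$. Otherwise $A=1$ and $r$ is the coefficient of $D_S$.

\begin{lemma}\label{plane}
We have $S=\bP^2$ and $D_S=3\ell$ for a line $\ell$. Every base curve has $A>\frac43e$.
\end{lemma}
\begin{proof}
As $Y\to\bP^1$ is extremal, $S$ is $\bP^2$, $\bP^1\times\bP^1$, or has degree at most $6$. Let $1/\lambda$ be the log canonical threshold of $D_S$. If $S\neq\bP^2$, then $\lambda\leq2$ by \cite{Ch}. A reduced plane curve of degree $k\geq2$ has threshold at least $2/k$, since otherwise adding a general line would violate the connectedness of the non-klt locus. So $\lambda\leq3/2$ if $S=\bP^2$ and $D_S$ is not a triple line.

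Suppose that the first assertion fails. We show that $rL_T^2\leq24$, contradicting \eqref{key}. This is clear if $B$ is not exceptional, as then $r\leq2$. Otherwise $\theta\leq\lambda(a+\gamma)$, and so
$$r\leq\lambda+(\lambda-1)\gamma/a\leq\lambda+(\lambda-1)\max\{1,u\}.$$
Together with $L_T^2\leq K_S^2-u$, this gives $rL_T^2\leq18$ unless $S=\bP^1\times\bP^1$.

On $\bP^1\times\bP^1$ it gives $rL_T^2\leq24$ when $u\leq1$. Let $u>1$, so that $\gamma>1$. Then $rL_T^2\leq r(10-r)$, and it suffices to show $r\leq4$. Lemma \ref{val}(b),(c) give $r\leq8-u$, so we may assume $u\leq4$.

Let $l_1,l_2$ be the rulings through $P$, numbered so that $v(l_2)=1$. Write $D_S=b_1l_1+b_2l_2+D'$, where $D'$ contains neither ruling. Then $\mult_PD'\leq2-\max\{b_1,b_2\}$, whence
$$\theta\leq\max\{2v(l_1)+2,\ 2s\}.$$
If $\theta\leq2v(l_1)+2$, use $v(l_1)\leq2s/\gamma\leq2a$ to get $r\leq6-\gamma/a$. With $r\leq2+\gamma/a$, this gives $r\leq4$. If $\theta\leq2s$, then $r\leq2+(\gamma-2)/a$. Since $u\leq4$, we have $a\geq\max\{1,(\gamma-2)^2/4\}$, and again $r\leq4$. This proves the first assertion.

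For the second assertion it suffices, by \eqref{key}, to show that $rL_T^2\leq36$. This is clear unless $B$ is exceptional and $\gamma>0$. Put $c=\gamma/s$ and $\mu=\min\{3,9/\gamma\}$. Then $\theta\leq\mu s$ and $0\leq c\leq\min\{1,9/\gamma\}$, and it is enough to prove
$$\phi(c):=36(1-c+c/\gamma)-(\mu-c)(9-c\gamma)\geq0.$$
For fixed $\gamma$ the function $\phi$ is concave, and $\phi(0)>0$. If $\gamma>9$, then $\phi(9/\gamma)>0$. If $\gamma\leq9$, then $\phi(1)\geq0$, because $\gamma(\mu-1)(9-\gamma)$ equals $2\gamma(9-\gamma)$ for $\gamma\leq3$ and $(9-\gamma)^2$ for $\gamma\geq3$.
\end{proof}

\begin{proposition}
If $\Cl(X)$ has rank one, then $X$ is $\bP(1,1,2,2)$ or $\bP(1,1,3,4)$.
\end{proposition}
\begin{proof}
Let $B$ be a $\sigma$-exceptional base curve. By Lemmas \ref{plane} and \ref{pencil}, its centre comes from a rational point of the generic fibre. So $a>1$ by Lemma \ref{noconic}, that is, $n<A$. Put $s_1=v(\ell)$. We have
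$$s_1\leq s,\qquad s_1\gamma\leq3s,\qquad\tau e=n(3s_1-\gamma),\qquad48<\tau(9-u).$$
In particular $\tau>5$. There are three possibilities for $(A,e,n)$.

\emph{$(2,1,1)$.} Here $s,s_1\in\bZ$, $\gamma=s-1$ and $\tau=3s_1-s+1$. The condition $\tau>5$ leaves $(s,s_1)=(3,3),(4,4),(4,3)$. The last pair gives $V\leq81/2$.

\emph{$(3,2,1)$.} Here $s,s_1\in\bZ$, $\gamma=s-2$ and $2\tau=3s_1-s+2$. The condition $\tau>5$ leaves $s=s_1=5$, which gives $V\leq216/5$.

\emph{$(3,2,2)$.} The multiplicity sequence consists of $h\geq1$ twos and $j+2$ ones, with $j\geq0$. Thus
$$s=h+\tfrac12+\tfrac j4,\qquad\gamma=h+\tfrac j2,\qquad s_1\in\tfrac12\bZ,\quad s_1\leq h+\tfrac12.$$
If $h\leq2$, then $\tau>5$ forces $(h,j)=(2,0)$, and $V\leq\frac{11}2\cdot\frac{37}5<48$. If $h\geq3$, then $s/\gamma\leq7/6$ and $V\leq(s/\gamma)(9-u)^2$. Unless $(h,j)=(3,0)$, we have $u\geq3$ and $V\leq42$. For $(h,j)=(3,0)$, the inequality $48<\tau(9-u)$ forces $s_1=7/2$.

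So $\ord_B$ is monomial, with weight $ns$ on an equation of $\ell$ and weight $n$ on a transversal coordinate. The possibilities are:
$$\begin{array}{c|ccc}
\text{weights}&(3,1)&(4,1)&(7,2)\\ \hline
\tau&7&9&15/2\\
\gamma&2&3&3
\end{array}$$
By Remark \ref{res} the surface $F$ is normal, so it is the ample model of $L_T$.

Suppose that $\ell$ is a base curve. Then $\tau e=3$ and $\tau>5$, so its type is $(1,\frac12)$ and $\tau=6$. By the table there is no other base curve. Hence $G=0$ and $F=\bP^2$. The description of the pencil along the $A_1$-curve shows that $\cO_X(jF)$ restricts to $\cO_{\bP^2}(\lfloor j/2\rfloor)$.

Suppose that $\ell$ is not a base curve, so its proper transform is $L_T$-trivial. The value of $\tau$ determines the weights, so distinct base curves have distinct centres on $\ell$. Each centre contributes at least $\gamma\geq2$ to $C_L\cdot\ell=3$. Hence there is exactly one base curve, and $L_T$ is pulled back from the weighted blow-up extracting it. Its degree on $\ell$ is $3-\gamma$, so $\gamma=3$. Contracting $\ell$, we obtain
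$$F=\bP(1,3,4),\ \ F|_F=\cO(1),\qquad\text{or}\qquad F=\bP(1,5,7),\ \ F|_F=\cO(2).$$

Let $N=F$, except in the very last case. There we put $N=-K_X-7F$, so that $2N\sim F$ by Lemma \ref{tors}. Let $R=\bigoplus_{j\geq0}H^0(X,jN)$, and let $t\in R$ define $F$. By Kawamata--Viehweg vanishing and Remark \ref{res}, $R/(t)$ is a polynomial ring with weights $(1,2,2)$, $(1,3,4)$ or $(1,5,7)$, respectively. So $R$ is a polynomial ring too, and $X$ is $\bP(1,1,2,2)$, $\bP(1,1,3,4)$ or $\bP(1,2,5,7)$.

The last threefold is not maximal. If $u_0,\dots,u_3$ generate its rays, then $(3u_0+u_1+u_3)/5$ is crepant, and replacing $u_0$ by this vector gives $\bP(1,1,3,4)$.
\end{proof}

\section{Proof of Main Theorem: Case $(\mathbf{III})$}\label{III}
For Fano index at least two we rely on the following consequence of \cite{Pr3}, \cite[Theorem 1.2]{Pr4} and \cite{PR}. The last paper treats index two: there $h^0(-K)\leq18$, unless the threefold is a del Pezzo threefold of degree at most $5$.

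\begin{theorem}\label{prok}
Let $Y$ be a terminal Fano threefold with $\Cl(Y)=\bZ N$ and $-K_Y\sim qN$.
\begin{enumerate}
\item[(a)] If $q\geq2$ and $h^0(-K_Y)\geq26$, then $Y$ is $\bP^3$, $Q$, $\bP(1,1,1,2)$ or $\bP(1,1,2,3)$.
\item[(b)] If $q\geq5$ and $h^0(-K_Y)\geq22$, then $Y$ is as in \textup{(a)}, or is $\bP(1,2,3,5)$, a quartic in $\bP(1,1,2,2,3)$, or a sextic in $\bP(1,1,2,3,5)$.
\end{enumerate}
\end{theorem}
For these seven types, in the order listed, counting monomials gives
\begin{equation}\label{count}
h^0((q-1)N)=20,\ 14,\ 22,\ 23,\ 20,\ 15,\ 17.
\end{equation}

\begin{proposition}
In Case $(\mathbf{III})$, $X$ is $\bP^3$, $Q$, $\bP(1,1,1,2)$ or $\bP(1,1,2,3)$.
\end{proposition}
\begin{proof}
Reid's formulas \cite{Re}, with sums over the basket, read
$$h^0(-K_X)=\frac V2+3-\sum\frac{b(r-b)}{2r},\qquad -K_X\cdot c_2=24-\sum\Big(r-\frac1r\Big).$$
By \cite{LiuLiu}, $V<3(-K_X\cdot c_2)$, so $\sum(r-1/r)<8$. Since $\frac{b(r-b)}{2r}\leq\frac16(r-\frac1r)$, we get $h^0(-K_X)\geq26$. By Lemma \ref{tors} and Theorem \ref{prok}, it remains to exclude $\Cl(X)=\bZ K_X$. In that situation,
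\begin{equation}\label{irr}
h^0(-K_X-D)\leq1\quad\text{for every nonzero effective divisor }D.
\end{equation}

If $X$ is Gorenstein, it has a smoothing with the same Picard group \cite{Na,JR}, and $V\leq22$ by the smooth classification. So $X$ has a point of index $r>1$. Over this point there is a divisor of discrepancy $1/r$ \cite{Ka1}. Let $\cM\subset|-K_X|$ consist of the members whose equation on the index one cover has no linear term. This imposes at most four conditions, so $\cM$ has at least $22$ independent sections. By \eqref{irr} it has no fixed component. Its order along the chosen divisor exceeds $1/r$ and is congruent to $1/r$ modulo $\bZ$. Hence its canonical threshold is $c\leq1/3$.

We apply Alexeev's construction \cite{Al}, as in \cite[\S2]{PR}. There is an extremal $(K+c\cM)$-crepant terminal extraction of a divisor $E$, of discrepancy $\alpha>0$. After a small modification we reach a terminal threefold $\overline X$ with a Mori contraction $f:\overline X\to Z$ which is either of fibre type, with $E$ horizontal, or contracts a divisor other than $E$. On $\overline X$,
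$$-K_{\overline X}\sim\cM+\beta E,\qquad\beta=\alpha/c-\alpha\in\bZ,\quad\beta\geq2\alpha.$$

\emph{Suppose that $Z$ is a curve.} On a general fibre $F$ we have $h^0(\cM|_F)\leq h^0(-K_F)\leq10$. So $h^0(\cM-F)\geq12$, contradicting \eqref{irr}.

\emph{Suppose that $Z$ is a surface.} It is a Du Val del Pezzo surface of Picard rank one, so $h^0(-K_Z)\leq10$. For a general fibre $C$, either $\cM\cdot C=0$ or $\cM\cdot C=E\cdot C=\beta=1$. Since $\Cl(\overline X)=\bZ\cM\oplus\bZ E$, the class $\cM$, respectively $\cM-E$, is the pull-back of the ample generator of $\Cl(Z)$. It therefore has at most $10$ sections. In the second case $E\to Z$ is an isomorphism off a finite subset of $Z$, and there $\cM|_E\sim-K_Z$ by adjunction. In both cases $h^0(\cM)\leq20$, a contradiction.

\emph{Suppose that $f$ is birational.} Then $Z$ is a $\bQ$-factorial terminal Fano threefold of Picard rank one with $h^0(-K_Z)\geq22$. So $-K_Z^3\geq38$, and $\Cl(Z)=\bZ N$ by Lemma \ref{tors}. Write $-K_Z\sim qN$ and $\cM_Z\sim kN$, where $1\leq k\leq q-\beta$.

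If $\alpha<1$, every section of $-K_X$ has order at least $\alpha$ along $E$, since its order is congruent to $\alpha$ modulo $\bZ$. Then $h^0(-K_Z)\geq26$. If $\alpha\geq1$, then $\beta\geq2$, and we claim that $q\geq5$. Otherwise $-K_Z-2\cM_Z$ is effective, so $h^0(-K_Z)\geq43$ and $-K_Z^3>72$.

Thus Theorem \ref{prok} applies in both cases. By \eqref{count}, $Z$ is $\bP(1,1,1,2)$ or $\bP(1,1,2,3)$, and $\cM_Z$ has codimension at most one in $|(q-1)N|$. A general member of $|N|$ is then contained in infinitely many members of $\cM_Z$. This contradicts \eqref{irr}.
\end{proof}

\section{Optimal examples and Picard rank two}\label{opt}
We have shown that every maximal threefold of volume greater than $48$ is listed in $(\mathbf A)$. The listed threefolds other than $Y_6$ are toric or quadrics, and one checks directly that they are canonical Fano with the stated volumes.

\begin{example}\label{Y6}
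On $Y_6$ we have $-K=\cO(8)$ and $-K^3=256/5$. There are two singular points. One is the terminal point $\frac15(1,3,4)$. The other is
$$\{t_0w=t_1^2+x^2\}\big/\mu_4,\qquad\text{with weights $(1,1,3,1)$ on }(t_0,t_1,x,w).$$
This point is klt and Gorenstein, hence canonical.

Let $v$ be a divisor centred at the second point, viewed as a valuation on the node. Its values on the coordinates are congruent to $\frac j4(1,1,3,1)$ modulo $\bZ$, for some $j$. Blowing up the node gives $A(v)\geq v(\fm)+v(x)$, with equality only if $v$ is monomial in the exceptional divisor and $\{x=0\}$. The equation shows that $v(\fm)=\min\{v(t_0),v(t_1),v(w)\}$. Hence there are exactly two crepant divisors, with weights $\frac14(1,1,3,1)$ and $\frac12(1,1,1,1)$.
\end{example}

\begin{proposition}
All fifteen threefolds in $(\mathbf A)$ are maximal.
\end{proposition}
\begin{proof}
It suffices to show that every prime divisor of $Y$ has positive Iitaka dimension on $\widetilde Y$. This is clear for the six terminal threefolds. For $U_i$, the only prime divisor of Iitaka dimension zero on the $\bP^1$-bundle is the exceptional section.

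The others are $Y_6$ and spaces $\bP(1,1,a,b)$. In each of them $\{t_0\neq0\}$ is $\bC^3$, with coordinates $t_1,x,y$. Every crepant divisor is monomial in these coordinates, with weight $0$ on $t_1$ and nonpositive weights on $x$ and $y$. For $Y_6$ the weights are $(0,0,-1)$ and $(0,-1,-2)$. Given a prime divisor $\{g=0\}$, choose $t\in\{t_0,t_1\}$ not proportional to $g$. Then $g/t^{\deg g}$ vanishes along no divisor of $\widetilde Y$ other than the proper transform of $\{g=0\}$. So this proper transform moves.
\end{proof}

This completes the proof of $(\mathbf A)$. For $(\mathbf B)$ we need to know which extractions keep the volume above $48$.

\begin{lemma}\label{extr}
Let $Y$ be $\bP^3$, $Q$, $\bP(1,1,1,2)$ or $\bP(1,1,2,3)$. Let $Y'\to Y$ be a Mori divisorial contraction, where $Y'$ is a small modification of a weak $\bQ$-Fano threefold $X$ with $-K_X^3>48$. Then $X$ is one of Nos.~2, 4--8, 12--14.
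\end{lemma}
\begin{proof}
Put $\delta=-K_Y^3-\Vol(-K_{Y'})$. For the four threefolds, in order, the hypothesis says that
\begin{equation}\label{loss}
\delta<16,\quad6,\quad29/2,\quad55/6.
\end{equation}
The sections of $-mK_{Y'}$ are the sections of $-mK_Y$ whose order along the exceptional divisor is at least $m$ times its discrepancy. Their codimension is asymptotic to $\delta m^3/6$.

The threefolds named in the lemma are $\bQ$-factorial terminal toric Fano threefolds, as one reads off from their polytopes. So it is enough to identify $Y'$ with one of them in codimension one.

If the centre contains a singular point, then $Y'$ is the Kawamata blow-up of that point \cite{Ka2}. This gives Nos.~2, 4 and 5. Assume from now on that the centre lies in the smooth locus.

\smallskip
\emph{The centre is a curve $C$.} The condition is vanishing to order $m$ along $C$. On $Q$, the system $|-mK|$ separates $3m$-jets, so
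$$\delta\geq6\operatorname{vol}\{(i,j,k)\in\mathbb R_{\geq0}^3:\ i+j+k\leq3,\ j+k<1\}=7,$$
contrary to \eqref{loss}.

In the other cases, move a general point of $C$ to the origin of the chart $\{t_0\neq0\}=\bC^3_{t,x,y}$. The space of sections is invariant under the torus, so a torus degeneration of the branch of $C$ cannot increase $\delta$. For a complete intersection curve of degrees $d_1,d_2\leq q$ in $\bP(1,1,a,b)$, where $q=2+a+b$, filtering by powers of its ideal gives
$$\delta=(3q-d_1-d_2)\,d_1d_2/ab.$$
After applying an automorphism of $Y$, we have the following cases.
\begin{itemize}
\item On $\bP^3$, a line gives No.~8. Any other curve degenerates to a conic, so $\delta\geq18$.
\item On $\bP(1,1,1,2)$, project $C$ to $\bP^2$. If the image is not a line, then $C$ degenerates to $\{x=t^2,\,y=0\}$, so $\delta\geq22$. If the image is a line, then either $C=\{x=y=0\}$, or $C$ degenerates to $\{x=0,\,y=t^3\}$ and $\delta\geq33/2$. The blow-up of $\{x=y=0\}$ has the same fan as No.~12.
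\item On $\bP(1,1,2,3)$, if $t$ is nonconstant on $C$, then $C$ degenerates to $\{x=y=0\}$, so $\delta\geq16$. If $t$ is constant, then $C$ is not an affine line, because it avoids the singular points. It then degenerates to $\{t=0,\,y=x^2\}$, so $\delta\geq32/3$.
\end{itemize}

\smallskip
\emph{The centre is a smooth point $P$.} By \cite{Kk}, $Y'$ is the weighted blow-up with weights $(1,a,b)$ in some local coordinates $z_1,z_2,z_3$, where $a\leq b$ are coprime. The discrepancy is $a+b$.

In suitable coordinates at $P$, the lowest-degree forms of the sections of $-mK_Y$ span a space containing all polynomials of $w$-weighted degree at most $qm-6$. Here $(w;q)$ is as follows, with $\Lambda=\{t_0=t_1=0\}\subset\bP(1,1,2,3)$:
$$\begin{array}{c|c|c|c|c}
\bP^3&Q&\bP(1,1,1,2)&\bP(1,1,2,3)\setminus\Lambda&\Lambda\\ \hline
(1,1,1;4)&(1,1,1;3)&(2,1,1;5)&(3,2,1;7)&(6,1,1;7)
\end{array}$$
Only the last entry needs an explanation. After rescaling, local coordinates at $P\in\Lambda$ are $\eta=x^3/y^2-1$ and $\xi_i=t_ix/y$. A basis of sections consists of the products $\xi^\nu(1+\eta)^l$. For each monomial $\xi^\nu$, the exponent $l$ runs through $\lfloor(7m-|\nu|)/6\rfloor$ consecutive integers, or one more.

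Passing to lowest-degree forms does not increase the codimension, and replaces the $z_i$ by their linear parts. The vanishing condition then depends only on a flag of linear forms. The space of polynomials of bounded $w$-degree is invariant under a Borel subgroup of ${\rm GL}_3$, so we may specialize to the fixed flag. We conclude that
\begin{equation}\label{poly}
\delta\geq6\operatorname{vol}\{(i,j,k)\in\mathbb R^3_{\geq0}:\ w_1i+w_2j+w_3k\leq q,\ \ i+aj+bk\leq a+b\}.
\end{equation}
The second inequality defines a simplex with intercepts $a+b$, $p=1+b/a$ and $p'=1+a/b$. Note that $pp'=p+p'\geq4$.

Assume that $a+b\geq3$. In the first, second and fourth entries of the table, the region \eqref{poly} contains a pyramid of height $\min\{a+b,q/w_1\}$. Its base is the quadrilateral with vertices $(0,0)$, $(\min\{p,3\},0)$, $(1,1)$, $(0,p')$, of area at least $2$. So $\delta\geq4\min\{a+b,q/w_1\}$. By \eqref{loss}, only the weights $(1,1,2)$ on $\bP^3$ survive.

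In the third and fifth entries, consider a simplex with intercepts $(h,p_1,p_2)$, where $p_i\leq q<w_1h$. Its contribution to the right side of \eqref{poly} is
$$\Phi(h,p_1,p_2)=hp_1p_2\Big(1-\frac{(w_1h-q)^3}{w_1h\,(w_1h-p_1)(w_1h-p_2)}\Big).$$
Let $a+b\geq4$. If $p\geq5$, then $\delta\geq\Phi(4,5,1)$. If $p\leq5$, then $\delta\geq\Phi(4,p,p')$, which is a concave function of $pp'\in[4,25/4]$. The relevant values are:
$$\begin{array}{c|ccc}
(w_1;q)&\Phi(4,2,2)&\Phi(4,5,5/4)&\Phi(4,5,1)\\ \hline
(2;5)&29/2&>20&>16\\
(6;7)&>9.2&>13&>10
\end{array}$$
All of them violate \eqref{loss}. So do the weights $(1,1,2)$ at $P\in\Lambda$, where $\Phi(3,3,3/2)=142/15$.

It remains to examine the weights $(1,1,2)$ on $\bP^3$ and $\bP(1,1,1,2)$, and the ordinary blow-ups. A $(1,1,2)$-blow-up depends only on the linear part of $z_3$. On $\bP^3$ we get No.~12. On $\bP(1,1,1,2)$ there are two choices up to automorphism. The choice $z_3=y$ is No.~14. The choice $z_3=x$ has rays $e_1,e_2,e_3$, $u_0=-(1,1,2)$ and $u_1=(1,2,1)$. They satisfy
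$$e_1+u_1+2u_0+3e_3=0,\qquad e_2=u_0+u_1+e_3,$$
so they are the rays of No.~13.

An ordinary blow-up at $P\notin\Lambda$ has $\delta=8$. This excludes $Q$ and gives Nos.~6, 7 and 13. Finally, let $P\in\Lambda$, and let a section of $-mK_Y$ have multiplicity at least $2m$ at $P$. A nonzero coefficient of $\xi^\nu$ in this section has $\eta$-order at most $(7m-|\nu|)/6$, so $|\nu|\geq m$. Thus all sections of $-mK_X$ vanish to order $m$ along $\Lambda$. The blow-up of $\Lambda$ is then exceptional over $X$ with $A_X\leq1$, which is impossible as $X$ is terminal.
\end{proof}

\begin{proof}[Proof of Main Theorem $(\mathbf B)$]
Take $X\dra Y$ as in $(\mathbf A)$. By Lemma \ref{neg}, $X\dra\widetilde Y$ is a birational contraction, so $\rho(\widetilde Y)\leq2$. This excludes $U_1$ and $U_2$. It also excludes $\bP(1,1,2,4)$, $\bP(1,1,3,5)$, $\bP(1,1,4,6)$ and $Y_6$, each of which has at least two crepant divisors.

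If $\rho(\widetilde Y)=2$, then $X\dra\widetilde Y$ is small, so $X$ is a terminalization of $Y$. The possibilities for $Y$ are $\bP(1,1,1,3)$, $\bP(1,1,3,4)$, $\bP^1\times\bP^2$, $Q_0$ and $\bP(1,1,2,2)$. Each has a unique terminalization up to isomorphism, namely Nos.~1, 3, 9, 10 and 11.

If $\rho(\widetilde Y)=1$, then $Y$ is one of the four threefolds of Lemma \ref{extr}. A small modification $Y'$ of $X$ has a divisorial contraction to $Y$, and $Y'$ is terminal by Lemma \ref{neg}. Lemma \ref{extr} gives the remaining nine threefolds.

Conversely, all fourteen are weak $\bQ$-Fano of Picard rank two. They are distinguished by their volumes and, in volume $54$, by their extremal contractions.
\end{proof}

\begin{thebibliography}{BCHM}
\bibitem[Al]{Al} V. Alexeev, \emph{General elephants of $\bQ$-Fano 3-folds}, Compositio Math. 91 (1994).
\bibitem[AM]{AM} M. Artin, D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. 25 (1972).
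\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Ch]{Ch} I. Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. 18 (2008).
\bibitem[FJ]{FJ} C. Favre, M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.
\bibitem[FKL]{FKL} M. Fulger, J. Koll\'ar, B. Lehmann, \emph{Volume and Hilbert function of $\mathbb R$-divisors}, Michigan Math. J. 65 (2016).
\bibitem[HJL]{HJL} J. Han, C. Jiang, Y. Luo, \emph{Shokurov's conjecture on conic bundles with canonical singularities}, Forum Math. Sigma 10 (2022).
\bibitem[HK]{HK} Y. Hu, S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).
\bibitem[JR]{JR} P. Jahnke, I. Radloff, \emph{Terminal Fano threefolds and their smoothings}, Math. Z. 269 (2011).
\bibitem[J]{J} C. Jiang, \emph{Boundedness of anti-canonical volumes of singular log Fano threefolds}, Comm. Anal. Geom. 29 (2021).
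\bibitem[JLL]{JLL} C. Jiang, H. Liu, J. Liu, \emph{Optimal upper bound for degrees of canonical Fano threefolds of Picard number one}, arXiv:2501.16632.
\bibitem[JZZ]{JZZ} C. Jiang, T. Zhang, Y. Zou, \emph{A canonical Fano threefold has degree $\leq72$}, arXiv:2510.06856.
\bibitem[Kar]{Kar} I. Karzhemanov, \emph{Fano threefolds with canonical Gorenstein singularities and big degree}, Math. Ann. 362 (2015).
\bibitem[Kk]{Kk} M. Kawakita, \emph{Divisorial contractions in dimension three which contract divisors to smooth points}, Invent. Math. 145 (2001).
\bibitem[Ka1]{Ka1} Y. Kawamata, \emph{The minimal discrepancy of a 3-fold terminal singularity}, appendix to V. Shokurov, \emph{3-fold log flips}, Russian Acad. Sci. Izv. Math. 40 (1993).
\bibitem[Ka2]{Ka2} Y. Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.
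\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[L]{L} C.-J. Lai, \emph{On anticanonical volumes of weak $\bQ$-Fano terminal threefolds of Picard rank two}, arXiv:2501.12555.
\bibitem[LL]{LL} C.-J. Lai, T.-J. Lee, \emph{A supplement to the anticanonical volumes of weak $\bQ$-Fano threefolds of Picard rank two}, arXiv:2502.19419.
\bibitem[Li]{Li} M. Li, \emph{Degrees of non-Gorenstein canonical Fano threefolds with Picard number one}, arXiv:2507.04615.
\bibitem[LiuL]{LiuLiu} H. Liu, J. Liu, \emph{Kawamata--Miyaoka-type inequality for $\bQ$-Fano varieties with canonical singularities II: Terminal $\bQ$-Fano threefolds}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025).
\bibitem[MP]{MP} S. Mori, Yu. Prokhorov, \emph{On $\bQ$-conic bundles}, Publ. Res. Inst. Math. Sci. 44 (2008).
\bibitem[Na]{Na} Y. Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. 6 (1997).
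\bibitem[Pr1]{Pr1} Yu. Prokhorov, \emph{On the degree of Fano threefolds with canonical Gorenstein singularities}, Sb. Math. 196 (2005).
\bibitem[Pr2]{Pr2} Yu. Prokhorov, \emph{The degree of $\bQ$-Fano threefolds}, Sb. Math. 198 (2007).
\bibitem[Pr3]{Pr3} Yu. Prokhorov, \emph{$\bQ$-Fano threefolds of large Fano index, I}, Doc. Math. 15 (2010).
\bibitem[Pr4]{Pr4} Yu. Prokhorov, \emph{Fano threefolds of large Fano index and large degree}, Sb. Math. 204 (2013); arXiv:1010.3404.
\bibitem[PR]{PR} Yu. Prokhorov, M. Reid, \emph{On $\bQ$-Fano 3-folds of Fano index 2}, Adv. Stud. Pure Math. 70 (2016); arXiv:1203.0852.
\bibitem[Re]{Re} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).
\end{thebibliography}
\end{document}
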